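\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\unc}{\mathrm{unc}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}

\title{A $(1+\ln 2)$ Hardness Bound for Capacitated Location Routing and Multidepot Vehicle Routing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Capacitated Location Routing Problem asks which depots to open and how to route capacitated vehicles from them. Its known hardness bounds are inherited from simpler problems, and none exceeds $3/2$. We prove that it is NP-hard to approximate within any constant below $1+\ln 2\approx1.693$. This holds with zero opening costs, unit demands, a constant vehicle capacity $k$, and the metric of an unweighted graph. The bound therefore applies to unit-demand multidepot capacitated vehicle routing, for which only APX-hardness was known. It persists when the algorithm may use vehicles that are larger by any constant factor, and in that setting we match it by an algorithm for the multidepot problem. For asymmetric travel costs, we show that the optimal ratio for the unit-demand multidepot problem with constant capacity $k$ is $(1\pm o(1))\ln k$. Hence this problem has no constant-factor approximation unless $P=NP$, although its single-depot case and its uncapacitated case both have one.
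\end{abstract}

\section{Introduction}
A logistics network is shaped by two decisions: where to place the depots, and how to route vehicles from the depots to the customers. Location routing makes these decisions together, and it is a basic model in both operations research and approximation algorithms.

An instance of Capacitated Location Routing (CLR) has customers $V$, depots $U$, a metric $w$ on $V\cup U$, opening costs $\phi$ on the depots, demands $d$ on the customers, and a vehicle capacity $k$. A solution opens some depots and serves all demand by tours. Each tour leaves an opened depot, delivers at most $k$ units, and returns to the same depot. The objective is the sum of the opening costs and the tour lengths. In \emph{splittable} CLR several tours may share the demand of a customer, and in \emph{unsplittable} CLR they may not.

The case $\phi\equiv0$ is the Multidepot Capacitated Vehicle Routing Problem (MCVRP). It contains the single-depot problem (CVRP) and the metric traveling salesman problem (TSP). CLR also contains Uncapacitated Facility Location (UFL). Both TSP and UFL can be approximated within $3/2$, while the ratios known for CLR and MCVRP are much larger. One reason is that the algorithms double many edges to bring each vehicle back to its own depot. It was not known whether this requirement makes approximation any harder. We show that it does.

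\subsection{Related Work}
We review upper and lower bounds for the problems above, and then the work on set cover that we build on.

\textbf{TSP.} Metric TSP has a $3/2$-approximation algorithm~\cite{Chr,Ser}, and this ratio was slightly improved in~\cite{KKO}. The published hardness bounds are very close to $1$, such as $117/116$~\cite{CC}. Zhao \emph{et al.}~\cite{ZLX} obtained the ratio $1+1/\sqrt2$ for multidepot TSP. For asymmetric costs, constant ratios were obtained by Svensson \emph{et al.}~\cite{STV} for TSP and by Christalla and Traub~\cite{CT} for multidepot TSP.

\textbf{Vehicle Routing.} The classical tour partitioning algorithm for CVRP~\cite{HR} was first improved by Blauth \emph{et al.}~\cite{BTV}. For MCVRP, the ratio $4$~\cite{LS,HKM} was improved in~\cite{ZX25}, and then to $3.9365$ for unit demands by Friggstad and M\"omke~\cite{FM}. Recently, Zhao and Xiao~\cite{ZX26} obtained the ratio $2$ for splittable CVRP, and the ratios $10/3$ and $3.792$ for splittable and unsplittable MCVRP. With unit demands, CVRP and MCVRP are APX-hard~\cite{AKTT}. With unsplittable demands, a reduction from Partition excludes ratios below $3/2$~\cite{GW}.

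\textbf{UFL.} Li~\cite{Li} gave a $1.488$-approximation algorithm, and Guha and Khuller~\cite{GK} proved a hardness bound of $1.463$.

\textbf{CLR.} Harks \emph{et al.}~\cite{HKM} gave a $4.38$-approximation algorithm and a hardness bound of $3/2$ for the unsplittable case. Zhao, Xiao, and Wang~\cite{ZXW} improved the ratio to $4.169$, and to $4.091$ for the splittable case. To our knowledge, the best hardness bound for the splittable case is the one for UFL.

\textbf{Set Cover.} Feige~\cite{Fei} proved tight hardness bounds for set cover and maximum coverage. For sets of size at most $k$, the greedy algorithm has ratio $1+\ln k$~\cite{Chv}, and Trevisan~\cite{Tre} proved a hardness bound of $\ln k-O(\ln\ln k)$. The work closest to ours is by Cohen-Addad, Karthik, and Lee~\cite{CKL}. They showed, under randomized reductions, that Feige's bound for maximum coverage holds for set systems of large girth. They then turned the sets into cliques to prove hardness of min-sum clustering.

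\subsection{Our Results}
First, we prove that CLR and MCVRP are NP-hard to approximate within $1+\ln2-\eps$ for every $\eps>0$, in both the splittable and the unsplittable case (Theorem~\ref{thm:main}). The hard instances have no opening costs and only unit demands, so the difficulty lies in the routing alone. In particular, unless $P=NP$, unit-demand MCVRP is strictly harder to approximate than TSP and UFL. The same bound follows for two cycle covering problems (Corollary~\ref{cor:cycles}).

Second, we determine the approximability of asymmetric MCVRP with unit demands and a large constant capacity $k$. The optimal ratio is $(1\pm o(1))\ln k$ (Theorem~\ref{thm:asym}). Thus capacities and multiple depots together exclude a constant ratio, although each of them alone allows one.

Third, we show that $1+\ln2$ is an exact threshold when vehicles may be enlarged. Our hardness bound holds even if the algorithm may use any constant capacity $K\ge k$ and is compared with the optimum for capacity $k$. For unit-demand MCVRP with constant $k$, a simple algorithm attains $1+\ln2+\eps$ with $K=O(k^2/\eps)$ (Theorem~\ref{thm:alg}). With a single depot, the ratio $3/2+\eps$ is attainable in the same setting.

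The idea of the reduction is as follows. We take a set system of large girth with sets of size at most $k$, and turn each set into a cycle with $k+1$ edges through its elements and its own depots. If about $|V|/k$ sets cover all elements, the routing cost is about $|V|$. Because of the girth, the only short cycles in the graph are the cycles of the sets. A vehicle can therefore reach a customer in only two ways: it pays for a whole cycle through the customer, or it traverses an edge twice. On a hard instance, cycles of total length $t|V|$ miss about $e^{-t}|V|$ customers or more. The cost per customer is then at least about
\[
\min_{t\ge0}\,(t+2e^{-t})=1+\ln2 .
\]

We construct the set systems by combining Feige's partition systems~\cite{Fei} with the random lifting used in~\cite{CKL}. We add two properties to the result of~\cite{CKL}. All random choices are confined to a template of constant size, which makes the reduction deterministic. Moreover, the coverage bound remains useful for $t$ almost as large as $\ln k$, as the asymmetric result requires.

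\subsection{Paper Organization}
Section~\ref{sec:pre} gives notation and definitions. Section~\ref{sec:sets} constructs the set systems. Sections~\ref{sec:clr} and~\ref{sec:asym} treat symmetric and asymmetric costs, respectively. Section~\ref{sec:alg} presents the matching algorithm, and Section~\ref{sec:con} concludes.

\section{Preliminaries}\label{sec:pre}
We write $[q]=\{1,\dots,q\}$. The \emph{length} of a walk is its number of edges, and its \emph{cost} is the total cost of these edges, both counted with multiplicity. \emph{Shortcutting} means skipping vertices of a closed walk. In a metric this does not increase the cost.

In a multigraph, two parallel edges form a cycle of length $2$. A walk is \emph{non-backtracking} if any two consecutive edges are distinct. In a forest such a walk never repeats a vertex. Hence the edges of a closed non-backtracking walk of length $l\geq 1$ contain a cycle of length at most $l$.

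A \emph{set system} $(V,\cS)$ consists of a finite set $V$ and an indexed family $\cS$ of subsets of $V$. Its \emph{incidence graph} joins $v\in V$ to $S\in\cS$ when $v\in S$. Its \emph{girth} is the length of a shortest cycle in this graph. For $\X\subseteq\cS$, let $\unc(\X)$ be the number of elements that lie in no set of $\X$.

\subsection{Formal Problem Definition}
\begin{definition}[\textbf{CLR}]
The input is a complete graph $G$ on $V\cup U$ with a metric $w$, opening costs $\phi:U\to\mathbb R_{\ge0}$, demands $d:V\to\mathbb R_{>0}$, and a capacity $k$. A solution consists of a set $O\subseteq U$, a family $\I$ of tours, each a closed walk from a depot of $O$, and amounts $x_{vI}\ge0$ such that
\begin{enumerate}
\item[(1)] $x_{vI}=0$ unless $I$ visits $v$,
\item[(2)] $\sum_{I\in\I}x_{vI}=d(v)$ for every $v\in V$,
\item[(3)] $\sum_{v\in V}x_{vI}\le k$ for every $I\in\I$.
\end{enumerate}
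Its cost is $\sum_{I\in\I}w(I)+\sum_{u\in O}\phi(u)$, and $\OPT$ denotes the minimum cost.
\end{definition}

The unsplittable case also requires $x_{vI}\in\{0,d(v)\}$. In the \emph{asymmetric} case, $w$ satisfies the directed triangle inequality but need not be symmetric. A \emph{$K$-solution} satisfies (3) with $K$ in place of $k$. The symbol $\OPT$ always refers to capacity $k$, and the number of depots is part of the input.

All instances below have $d\equiv1$ and an integer $k$. The splittable and unsplittable optima then coincide, because for fixed tours the constraints (1)--(3) describe a flow problem with integer data.

\begin{definition}[\textbf{Label Cover}]
The input is a bipartite graph with sides $A$ and $B$, an alphabet $\Sigma$, and a map $\pi_{ab}:\Sigma\to\Sigma$ for each edge $ab$ with $a\in A$ and $b\in B$. A labeling $f:A\cup B\to\Sigma$ satisfies $ab$ if $\pi_{ab}(f(a))=f(b)$. The value of the instance is the largest fraction of edges satisfied by a labeling.
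\end{definition}

We use the following standard consequence of the PCP theorem. It is obtained by applying parallel repetition to the clause-variable game of 3SAT-5.

\begin{lemma}[\cite{ALMSS,Fei,Raz}]\label{lem:lc}
There is a constant $c$ such that, for every $\eta\in(0,1/2]$, there are positive integers $L,D_A,D_B\le\eta^{-c}$ with the following property. On Label Cover instances with $|\Sigma|=L$, all degrees in $A$ equal to $D_A$, and all degrees in $B$ equal to $D_B$, it is NP-hard to distinguish value $1$ from value at most $\eta$.
\end{lemma}

\section{Set Systems of Large Girth}\label{sec:sets}
In this section, we reduce Label Cover to a covering problem with small sets and large girth. We first build a finite template that does not depend on the Label Cover instance.

\subsection{The Template}
Let $q\ge2$ and $N\geq 1$ be integers, and let $\Sigma$ be an alphabet of size $L$. A \emph{pattern} is a pair $P=(\chi,y)$ of maps $\chi:\Sigma\to[q]$ and $y:[q]\times\Sigma\to[N]$.

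Let $Z\subseteq[q]\times\Sigma\times[N]$, and let $\pi=(\pi_1,\dots,\pi_q)$ be a tuple of maps $\Sigma\to\Sigma$. The pattern $(\chi,y)$ \emph{escapes} $(Z,\pi)$ if there is no pair $(i,\sigma)$ with
\[
\chi(\pi_i(\sigma))=i\qquad\text{and}\qquad(i,\sigma,y(i,\sigma))\in Z .
\]
Let $p(Z,\pi)$ be the probability that a uniformly random pattern escapes $(Z,\pi)$.

A \emph{template} is a collection of lists $\cP_1,\dots,\cP_R$ of patterns. Different entries of the lists are regarded as different patterns. The template defines a bipartite multigraph $\Gamma$ between the patterns of all lists and $[N]$. For each pattern $P=(\chi,y)$ and each $(i,\sigma)$, it has an edge named $(P,i,\sigma)$ between $P$ and $y(i,\sigma)$.

\begin{lemma}\label{lem:template}
Let $q\geq2$ and $L,R,m,g\geq 1$ be integers. Put $\delta=1/q$ and $\mu=(q-1)m$, and suppose that $8R\mu qL^2\le e^{\delta^2m/2}$. Then, for some $N$, there is a template with $R$ lists such that
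\begin{enumerate}
\item[(a)] for all $i,\sigma,\sigma',j$, each list has at most $m$ patterns with $y(i,\sigma)=j$ and $\chi(\sigma')=i$;
\item[(b)] $\Gamma$ has no cycle of length at most $g$;
\item[(c)] for all $(Z,\pi)$, each list has at least $\big((1-\delta)\mu\,p(Z,\pi)-2q^2L\big)N$ patterns that escape $(Z,\pi)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fill each list with $\mu N$ independent uniformly random patterns. We show that, for large $N$, with positive probability all three properties hold after deleting at most $N$ patterns.

For (a), call a pattern $(\chi,y)$ \emph{crowded} if, for some $(i,\sigma,\sigma')$, its list has at least $m$ other patterns $(\chi',y')$ with $y'(i,\sigma)=y(i,\sigma)$ and $\chi'(\sigma')=i$. Given $(\chi,y)$ and $(i,\sigma,\sigma')$, the number $X$ of these other patterns is binomial with mean at most $\mu/q=(1-\delta)m$. Hence $\E[(1-\delta)^{-X}]\le e^{\delta m}$, and Markov's inequality gives
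\[
\Pr[X\ge m]\le e^{\delta m}(1-\delta)^m\le e^{-\delta^2m/2}.
\]
The expected number of crowded patterns is thus at most $R\mu N\cdot qL^2e^{-\delta^2m/2}\le N/8$. With probability at least $3/4$ there are at most $N/2$ of them. Deleting them ensures (a).

For (b), a cycle of length $2r$ in $\Gamma$ is specified by a sequence of $r$ patterns, a sequence of $r$ elements of $[N]$, and two distinct pairs $(i,\sigma)$ for each of the patterns. It is present with probability $N^{-2r}$. So the expected number of these cycles is at most
\[
(R\mu N)^r\,N^r\,(qL)^{2r}\,N^{-2r}=(R\mu q^2L^2)^r,
\]
which does not depend on $N$. With probability tending to $1$, there are at most $N/2$ cycles of length at most $g$. Deleting one pattern from each ensures (b).

For (c), fix a list and a pair $(Z,\pi)$, and write $p=p(Z,\pi)$. Before the deletions, the number $X'$ of escaping patterns in the list is binomial with mean $\mu Np$. Since $1-e^{-\delta}\ge\delta(1-\delta)$, we have $\E[e^{-\delta X'}]\le e^{-\delta(1-\delta)\mu Np}$. Markov's inequality gives
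\[
\Pr\big[X'\le(1-\delta)\mu Np-q^2LN\big]\le e^{-\delta q^2LN}=e^{-qLN}.
\]
There are $R\cdot2^{qLN}\cdot L^{qL}$ choices of the list, $Z$, and $\pi$. With probability tending to $1$, none of these events occurs. The deletions then lose at most $N\le q^2LN$ further patterns, which gives (c).
\end{proof}

\subsection{The Reduction}
Fix $\eps\in(0,1)$ and positive integers $k$ and $g$, with $k$ large. Set
\[
q=\lceil4/\eps\rceil,\qquad\delta=1/q,\qquad h=2q^2\ln k,\qquad\eta=\frac1{q^3h^2}.
\]
Take $L,D_A,D_B$ from Lemma~\ref{lem:lc} for this $\eta$, and set
\[
\Delta=qD_AD_B^{\,q-1},\qquad R=q\Delta,\qquad m=\lfloor k/\Delta\rfloor,\qquad\mu=(q-1)m .
\]
For fixed $\eps$, the numbers $L$, $\Delta$, and $R$ are bounded by a polynomial in $\ln k$. Therefore, once $k$ exceeds a bound that depends only on $\eps$, we have
\begin{equation}\label{eq:par}
8R\mu qL^2\le e^{\delta^2m/2},\qquad\Delta m\ge(1-\delta)k,\qquad2qL\Delta\le k^{\eps}.
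\end{equation}
Fix $N$ and a template as in Lemma~\ref{lem:template}. They depend only on $\eps$, $k$, and $g$, and can be found by exhaustive search in constant time.

Now take a Label Cover instance as in Lemma~\ref{lem:lc}. A \emph{test} is a tuple $\tau=(b,a_1,\dots,a_q)$, where $b\in B$ and $a_1,\dots,a_q$ are neighbors of $b$, not necessarily distinct. For each $a\in A$, there are exactly $\Delta$ pairs $(\tau,i)$ with $a_i=a$. So the number of tests is $\Delta|A|/q$, and each test shares a vertex of $A$ with fewer than $q\Delta=R$ other tests. We greedily color the tests with colors in $[R]$ so that different tests sharing a vertex of $A$ get different colors.

The set system $(V,\cS)$ is defined as follows.
\begin{itemize}
\item There is an element $(\tau,P)$ for each test $\tau$ and each pattern $P$ in the list indexed by the color of $\tau$.
\item There is a set $S(a,\sigma,j)$ for each $a\in A$, $\sigma\in\Sigma$, and $j\in[N]$.
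\item Let $\tau=(b,a_1,\dots,a_q)$ and $P=(\chi,y)$. The element $(\tau,P)$ belongs to $S(a_i,\sigma,y(i,\sigma))$ for each $(i,\sigma)$ with $\chi(\pi_{a_ib}(\sigma))=i$, and to no other set.
\end{itemize}
Let $s=|A|N$. The construction takes deterministic polynomial time.

\subsection{The Analysis}
\begin{lemma}\label{lem:girth}
Every set has at most $k$ elements, and the girth of $(V,\cS)$ exceeds $g$.
\end{lemma}
\begin{proof}
Consider $S(a,\sigma,j)$. By property (a) with $\sigma'=\pi_{ab}(\sigma)$, each of the $\Delta$ pairs $(\tau,i)$ with $a_i=a$ contributes at most $m$ elements to it. So its size is at most $\Delta m\le k$.

We map the incidence graph to $\Gamma$. The element $(\tau,P)$ goes to $P$, and the set $S(a,\sigma,j)$ goes to $j$. An edge between them goes to the edge $(P,i,\sigma)$, where $i=\chi(\pi_{ab}(\sigma))$ and $b$ is the first entry of $\tau$.

Distinct edges at an element $(\tau,P)$ have distinct images, because $\tau$ and $(P,i,\sigma)$ determine the set $S(a_i,\sigma,y(i,\sigma))$. Now suppose that the edges from $S(a,\sigma,j)$ to $(\tau,P)$ and to $(\tau',P')$ have the same image. Then $P=P'$, so $\tau$ and $\tau'$ have the same color. Both tests contain $a$, and hence $\tau=\tau'$. Thus distinct edges at a set also have distinct images.

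A cycle of the incidence graph is therefore mapped to a closed non-backtracking walk of the same length. By property (b), this length exceeds $g$.
\end{proof}

\begin{lemma}\label{lem:complete}
If the Label Cover instance has value $1$, then $s$ sets cover $V$.
\end{lemma}
\begin{proof}
Let $f$ satisfy all edges, and choose the sets $S(a,f(a),j)$ for all $a\in A$ and $j\in[N]$. Consider an element with test $(b,a_1,\dots,a_q)$ and pattern $(\chi,y)$, and let $i=\chi(f(b))$. Since $\pi_{a_ib}(f(a_i))=f(b)$, the element lies in the chosen set $S(a_i,f(a_i),y(i,f(a_i)))$.
\end{proof}

\begin{lemma}\label{lem:sound}
If the Label Cover instance has value at most $\eta$, then every $\X\subseteq\cS$ satisfies
\begin{equation}\label{eq:sound}
\unc(\X)\ge s\left((1-\eps)\,k\,e^{-t/(1-\eps)}-k^{\eps}\right),\qquad\text{where }t=|\X|/s .
\end{equation}
\end{lemma}
\begin{proof}
If $t>\ln k$, the right side is negative. So assume that $t\le\ln k$.

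For a test $\tau=(b,a_1,\dots,a_q)$, define
\[
Z_\tau=\{(i,\sigma,j)\mid S(a_i,\sigma,j)\in\X\},\qquad\pi_\tau=(\pi_{a_1b},\dots,\pi_{a_qb}).
\]
The element $(\tau,P)$ is uncovered exactly when $P$ escapes $(Z_\tau,\pi_\tau)$. Let $\bar p$ be the average of $p(Z_\tau,\pi_\tau)$ over all tests. Summing property (c) over the $\Delta|A|/q$ tests gives
\begin{equation}\label{eq:pbar}
\unc(\X)\ge\frac{\Delta s}{q}\left((1-\delta)\mu\bar p-2q^2L\right)=s\left((1-\delta)^2\Delta m\,\bar p-2qL\Delta\right).
\end{equation}

To bound $\bar p$, choose a test $\tau$ and a map $y:[q]\times\Sigma\to[N]$ uniformly and independently. For $i\in[q]$, let
\[
\Lambda_i=\{\sigma\in\Sigma\mid S(a_i,\sigma,y(i,\sigma))\in\X\}.
\]
By regularity, $b$ is uniform in $B$ and each $a_i$ is uniform in $A$. Hence $\E|\Lambda_i|=|\X|/(|A|N)=t$. Given $b$, the pairs $(a_i,\Lambda_i)$ are independent and identically distributed. Given $\tau$, the distribution of $\Lambda_i$ depends only on $a_i$, and we denote it by $\mathcal D(a_i)$.

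Say that two indices $i\ne i'$ \emph{collide} if $\pi_{a_ib}(\Lambda_i)$ and $\pi_{a_{i'}b}(\Lambda_{i'})$ intersect. We claim that
\begin{equation}\label{eq:collide}
\Pr\big[\,i\text{ and }i'\text{ collide},\ |\Lambda_i|\le h,\ |\Lambda_{i'}|\le h\,\big]\le h^2\eta .
\end{equation}
Consider the following random labeling, in which all vertices act independently. Each $a\in A$ draws a set from $\mathcal D(a)$ and takes a uniform label from it. Each $b\in B$ picks a uniform neighbor $a'$, draws a fresh set from $\mathcal D(a')$, picks a uniform label $\sigma'$ from it, and takes the label $\pi_{a'b}(\sigma')$. A vertex that draws an empty set takes an arbitrary label. For a uniform edge $ab$, the vertices $b,a,a'$ and the two drawn sets have the same joint distribution as $b,a_i,a_{i'},\Lambda_i,\Lambda_{i'}$. Given the event in~\eqref{eq:collide}, the edge is satisfied with probability at least $1/h^2$. The expected fraction of satisfied edges is at most $\eta$, which proves~\eqref{eq:collide}.

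Let $\mathcal E$ be the event that no two indices collide. By Markov's inequality and~\eqref{eq:collide},
\[
1-\Pr[\mathcal E]\le q\cdot\frac th+\frac{q^2}2\cdot h^2\eta\le\frac\delta2+\frac\delta2=\delta .
\]
Let $Y=\sum_i|\Lambda_i|$. Then $\E[Y\mid\mathcal E]\le qt/(1-\delta)$.

Finally, choose $\chi:\Sigma\to[q]$ uniformly. The pattern $(\chi,y)$ escapes $(Z_\tau,\pi_\tau)$ exactly when, for each $i$, the map $\chi$ avoids the value $i$ on $\pi_{a_ib}(\Lambda_i)$. On $\mathcal E$ these $q$ sets are disjoint, so this has probability at least $(1-\delta)^Y$. By Jensen's inequality and $\ln(1-\delta)\ge-\delta/(1-\delta)$, we get
\[
\bar p\ge(1-\delta)\cdot(1-\delta)^{qt/(1-\delta)}\ge(1-\delta)\,e^{-t/(1-\delta)^2}.
\]
Together with~\eqref{eq:par} and~\eqref{eq:pbar}, this gives
$\unc(\X)\ge s\big((1-\delta)^4k\,e^{-t/(1-\delta)^2}-k^\eps\big)$.
The lemma follows from $(1-\delta)^2\ge(1-\delta)^4\ge1-\eps$.
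\end{proof}

Lemmas~\ref{lem:lc} and \ref{lem:girth}--\ref{lem:sound} prove the following theorem. Note that $k_0$ does not depend on $g$.

\begin{theorem}\label{thm:cover}
For every $\eps\in(0,1)$ there is $k_0$ such that the following holds for all fixed integers $k\ge k_0$ and $g\ge1$. Given a positive integer $s$ and a set system $(V,\cS)$ with sets of size at most $k$ and girth greater than $g$, it is NP-hard to distinguish between two cases:
\begin{itemize}
\item \textsc{Yes}: some $s$ sets cover $V$;
\item \textsc{No}: every $\X\subseteq\cS$ satisfies~\eqref{eq:sound}.
\end{itemize}
\end{theorem}

\section{General CLR}\label{sec:clr}
In this section, we prove the bound $1+\ln2$. The reduction has a parameter $\theta\ge1$, the cost of traversing an edge backwards. The choice $\theta=1$ gives symmetric instances, and Section~\ref{sec:asym} uses $\theta=k$.

\subsection{The Reduction}
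Fix $\eps\in(0,1)$ and integers $K\ge k\ge\max\{k_0,2\}$ and $\theta\ge1$. Let $g=2(1+\theta)K$, and take an instance $(V,\cS,s)$ of Theorem~\ref{thm:cover}. We may assume that every element lies in some set, since otherwise we are evidently in the \textsc{No} case.

We build a graph $H$. The customers are the elements of $V$. For each $S\in\cS$, we create $k+1-|S|\geq1$ new depots, and we add a cycle $C_S$ of length $k+1$ that passes through these depots and the elements of $S$ in any order. Since $g\ge4$, two sets share at most one element, and so the cycles are edge-disjoint. Every component contains a depot. We make $H$ connected by adding a minimum number of \emph{linking edges} between depots. These edges lie on no cycle.

Choose an orientation of each cycle $C_S$. Traversing an edge of $C_S$ costs $1$ forwards and $\theta$ backwards. A linking edge costs $1$ in both directions. Let $w(u,v)$ be the minimum cost of a walk from $u$ to $v$ in $H$. The CLR instance $G$ has these distances, capacity $k$, demands $d\equiv1$, and opening costs $\phi\equiv0$. For $\theta=1$, $w$ is the shortest-path metric of the unweighted graph $H$.

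\subsection{The Analysis}
\begin{lemma}\label{lem:cycles}
Every cycle of $H$ of length at most $g/2$ is $C_S$ for some $S\in\cS$.
\end{lemma}
\begin{proof}
Let $C$ be any other cycle of $H$. Cut it into maximal paths that each lie in a single cycle $C_S$. There are $r\ge2$ paths. Let $S_1,\dots,S_r$ be their sets in cyclic order, and let $v_i$ be the vertex where the $i$-th path meets the next one. The vertices $v_i$ are distinct. Cyclically consecutive sets are also distinct, so each $v_i$ lies on the cycles of two sets and is a customer. Thus $S_1v_1S_2v_2\dots S_rv_rS_1$ is a closed non-backtracking walk in the incidence graph. Hence $2r>g$, and $C$ has at least $r>g/2$ edges.
\end{proof}

The next lemma is the link between routing and covering. Its last case is the only place where the lower bound uses the capacity.

\begin{lemma}\label{lem:walk}
Let $I$ be a closed walk in $G$ that starts at a vertex $u$. Let $x_v\in[0,1]$, for $v\in V$, be amounts with $\sum_vx_v\le K$ that are positive only at customers of $I$ other than $u$. Then there is $\X_I\subseteq\cS$ such that
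\[
w(I)\ge k\,|\X_I|+(1+\theta)\sum_{v\notin\bigcup\X_I}x_v .
\]
\end{lemma}
\begin{proof}
Replace each edge of $I$ by a cheapest walk in $H$. We obtain a closed walk $W$ in $H$ of cost $w(I)$.

Suppose first that $W$ has length at most $g/2$. Let $H_W$ be the subgraph formed by the vertices and edges of $W$, and let $\X_I=\{S\mid C_S\subseteq H_W\}$. The cycles of these sets are edge-disjoint, so their edges contribute at least $(k+1)|\X_I|$ to the cost of $W$. By Lemma~\ref{lem:cycles}, $H_W$ has no other cycle.

Take a spanning tree of $H_W$ rooted at $u$. Consider a customer $v\notin\bigcup\X_I$ with $x_v>0$, and let $e_v$ be the edge to its parent. Since $v$ lies on no cycle of $H_W$, the edge $e_v$ is a bridge of $H_W$. The closed walk $W$ must therefore traverse $e_v$ in both directions. As $e_v$ is not a linking edge, this costs at least $1+\theta\ge(1+\theta)x_v$. The edges $e_v$ are distinct and lie on none of the cycles counted above. This proves the bound.

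If $W$ has length greater than $g/2$, then $w(I)>g/2=(1+\theta)K$, and we take $\X_I=\emptyset$.
\end{proof}

\begin{lemma}\label{lem:gap}
In the \textsc{Yes} case, $G$ has an unsplittable solution of cost at most $(k+1)s$. In the \textsc{No} case, for every $\beta\in(0,1+\theta]$, every splittable $K$-solution has cost at least
\begin{equation}\label{eq:no}
ks\left((1-\eps)(1+\ln\beta)-\beta k^{\eps-1}\right).
\end{equation}
\end{lemma}
\begin{proof}
In the \textsc{Yes} case, assign each customer to one set of the cover that contains it. For each set $S$ of the cover, start at a depot of $C_S$, follow $C_S$ forwards, and shortcut to the customers assigned to $S$. This tour has at most $k$ customers and costs at most $k+1$.

In the \textsc{No} case, apply Lemma~\ref{lem:walk} to each tour $I$ of a $K$-solution, with the amounts $x_{vI}$. Let $\X$ be the union of the families $\X_I$. A customer not covered by $\X$ is covered by no $\X_I$, and it receives one unit in total. Summing over the tours, the cost is at least $k|\X|+\beta\cdot\unc(\X)$. Write $|\X|=(1-\eps)zs$. By~\eqref{eq:sound},
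\[
k|\X|+\beta\cdot\unc(\X)\ge ks\left((1-\eps)(z+\beta e^{-z})-\beta k^{\eps-1}\right).
\]
Finally, $\beta e^{-z}=e^{\ln\beta-z}\ge1+\ln\beta-z$, which gives~\eqref{eq:no}.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\alpha<1+\ln2$. For every sufficiently large integer $k$ and every fixed integer $K\ge k$, it is NP-hard to find a $K$-solution of cost at most $\alpha\cdot\OPT$ for CLR with capacity $k$. This holds in both the splittable and the unsplittable case, even if $\phi\equiv0$, $d\equiv1$, and $w$ is the shortest-path metric of an unweighted graph on $V\cup U$.

In particular, unless $P=NP$, neither CLR nor MCVRP has a polynomial-time $\alpha$-approximation algorithm.
\end{theorem}
\begin{proof}
We may assume that $\alpha\geq1$. Choose $\eps\in(0,1)$ with $(1-\eps)(1+\ln2)>\alpha$, and use $\theta=1$ and $\beta=2$. For all large $k$, regardless of $K$, the bound~\eqref{eq:no} exceeds $\alpha(k+1)s$. By Lemma~\ref{lem:gap}, a $K$-solution of cost at most $\alpha\cdot\OPT$ costs at most $\alpha(k+1)s$ in the \textsc{Yes} case and more than that in the \textsc{No} case. So it decides the problem of Theorem~\ref{thm:cover}. The last statement is the case $K=k$.
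\end{proof}

The solution in the \textsc{Yes} case sends at most one vehicle from each depot. Hence the theorem also holds when each depot has only one vehicle.

The reduction applies to problems without depots as well. In \emph{capacitated cycle covering}~\cite{TT}, the vertices of a metric are covered by cycles of bounded total demand, and each cycle pays its travel cost plus a given fixed charge. In \emph{min-max cycle cover}, the vertices are covered by at most a given number of cycles, and the largest cost of a cycle is minimized. In both problems a cycle may have only one or two vertices.

\begin{corollary}\label{cor:cycles}
Capacitated cycle covering with equal demands and min-max cycle cover are NP-hard to approximate within any constant below $1+\ln2$.
\end{corollary}
\begin{proof}
Use $\theta=1$, $\beta=2$, and $K=2k$, and restrict $w$ to $V$. Consider a cover of $V$ by cycles with at most $K$ vertices each. Apply Lemma~\ref{lem:walk} to each cycle, with $x_v=1$ on all its vertices except the starting one. As in Lemma~\ref{lem:gap}, in the \textsc{No} case the total travel cost plus twice the number of cycles is at least~\eqref{eq:no}.

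For the first problem, use capacity $k$ and the fixed charge $2$. The optimum is at most $(k+3)s$ in the \textsc{Yes} case and at least~\eqref{eq:no} in the \textsc{No} case.

For the second problem, allow $s$ cycles. In the \textsc{Yes} case the optimum is at most $k+1$. In the \textsc{No} case, either some cycle has more than $2k$ vertices and so costs more than $2k$, or by averaging some cycle costs at least $k((1-\eps)(1+\ln2)-2k^{\eps-1})-2$.

In both problems, it remains to take $\eps$ small and then $k$ large.
\end{proof}

\section{Asymmetric CLR}\label{sec:asym}
In this section, we consider asymmetric costs and unit demands. With one depot, partitioning an approximate TSP tour~\cite{HR,STV} gives a constant ratio. With many depots, no opening costs, and no capacity, there is also a constant ratio~\cite{CT}. We show that with both features, greedy set cover is asymptotically optimal.

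\begin{theorem}\label{thm:asym}
Let $\eps_0\in(0,1)$. For every sufficiently large fixed integer $k$, asymmetric MCVRP with unit demands and capacity $k$ has a polynomial-time $(1+\ln k)$-approximation algorithm, and it is NP-hard to approximate within $(1-\eps_0)\ln k$. The hardness holds for shortest-path distances in strongly connected unweighted digraphs, even if $K$-solutions are accepted for any fixed $K\ge k$.

In particular, unless $P=NP$, asymmetric MCVRP and asymmetric CLR have no constant-factor approximation algorithm.
\end{theorem}
\begin{proof}
For the algorithm, compute by enumeration a cheapest tour for each set of at most $k$ customers. By shortcutting, $\OPT$ equals the minimum cost of covering $V$ by these sets, and any cover gives a solution of no greater cost. The greedy algorithm for weighted set cover has ratio at most $1+\ln k$ on sets of size at most $k$~\cite{Chv}.

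For the hardness, use the reduction of Section~\ref{sec:clr} with $\eps=\eps_0/3$ and $\theta=k$. A backward step on $C_S$ now costs the same as $k$ forward steps around $C_S$, and these lead to the same vertex. So $w$ is the distance in the unweighted digraph formed by the oriented cycles and both orientations of the linking edges. This digraph is strongly connected.

Apply Lemma~\ref{lem:gap} with $\beta=k^{1-\eps}$. In the \textsc{Yes} case $\OPT\le(k+1)s$. In the \textsc{No} case every $K$-solution costs at least
\[
ks\left((1-\eps)^2\ln k-1\right).
\]
Since $(1-\eps)^2>1-\eps_0$, this exceeds $(1-\eps_0)\ln k\cdot(k+1)s$ for all large $k$.
\end{proof}

\section{MCVRP with Larger Vehicles}\label{sec:alg}
In this section, we return to symmetric MCVRP with unit demands, and we show that the constant in Theorem~\ref{thm:main} cannot be increased for all $K$. The algorithm combines known tools. It samples tours from an LP solution and attaches the remaining customers by a forest, following~\cite{BFMS,FM}. It then splits large trees as in~\cite{HKM}.

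\subsection{The Algorithm}
Fix $k\ge2$ and $\eps\in(0,1/2]$. Let $\lambda=\lceil2k/\eps\rceil$, and let $\gamma$ be a rational number in $[\ln2,\ \ln2+\eps/2]$. Note that $\gamma<1$. For a customer $v$, let $\ell(v)$ be its distance to a nearest depot. For a set $\B$ of tours, let $V(\B)$ be the set of their customers and let $w(\B)$ be their total cost.

We use an LP with a variable $z_I$ for each tour $I$ that visits one depot and at most $k$ distinct customers:
\begin{equation}\label{eq:lp}
\min\Big\{\sum_Iw(I)z_I\ \Big|\ \sum_{I\ni v}z_I=1\ \text{ for all }v\in V,\quad z\ge0\Big\}.
\end{equation}
Its size is polynomial for fixed $k$, and its value is at most $\OPT$.

\begin{algorithm}[ht]
\caption{An algorithm for unit-demand MCVRP with vehicles of capacity $k\lambda$}\label{alg}
\small
\begin{algorithmic}[1]
\State Compute a minimum-cost forest $F$ spanning $V\cup U$ in which each tree contains exactly one depot, its root. Let $c(v)$ be the cost of the edge from a customer $v$ to its parent.
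\State Solve~\eqref{eq:lp} and choose a set $\B$ of tours as in Lemma~\ref{lem:sample}.
\State Delete from $F$ the parent edge of each customer in $V(\B)$, which becomes a root.
\While{some vertex of $F$ has at least $\lambda$ proper descendants}
\State Take a deepest such vertex. Collect the subtrees of its children, one at a time, until their union $Q$ has at least $\lambda$ customers.
\State Double the parent edges of the customers in $Q$ and a cheapest edge between $Q$ and a depot. Shortcut to a tour serving $Q$, and delete $Q$ from $F$.
\EndWhile
\State Double each remaining tree. If its root is a depot, shortcut it to a tour. Otherwise, assign the tree, with its root, to one tour of $\B$ that visits the root.
\State Merge each tour of $\B$ with the trees assigned to it, and shortcut to a tour serving the customers of these trees. Return all tours.
\end{algorithmic}
\end{algorithm}

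\subsection{The Analysis}
\begin{lemma}\label{lem:sample}
One can find in polynomial time a set $\B$ of tours, each with at most $k$ customers, such that
\[
w(\B)+2\sum_{v\in V\setminus V(\B)}c(v)\le(1+\ln2+\eps/2)\cdot\OPT .
\]
\end{lemma}
\begin{proof}
An optimal solution connects every customer to a depot, so $\sum_vc(v)\le\OPT$. Let $z$ be an optimal solution of~\eqref{eq:lp}, and put each tour $I$ into $\B$ independently with probability $\gamma z_I$. Then $\E[w(\B)]\le\gamma\cdot\OPT$. A customer $v$ is missed with probability $\prod_{I\ni v}(1-\gamma z_I)\le e^{-\gamma}\le1/2$. So the left side has expectation at most $(\gamma+1)\cdot\OPT$. Its conditional expectations are given by the same kind of products. We can therefore fix the choices one at a time without increasing the expectation.
\end{proof}

\begin{theorem}\label{thm:alg}
For fixed $k\geq2$ and $\eps\in(0,1/2]$, Algorithm~\ref{alg} runs in polynomial time on unit-demand MCVRP. It returns a $K$-solution of cost at most $(1+\ln2+\eps)\cdot\OPT$, where $K=k\lceil2k/\eps\rceil$.
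\end{theorem}
\begin{proof}
In the loop, each collected subtree has at most $\lambda$ vertices, because we take a deepest vertex. Hence $\lambda\le|Q|<2\lambda\le K$. After the loop, each tree has at most $\lambda$ vertices, including its root. A tour of $\B$ receives at most $k$ trees, so it serves at most $k\lambda=K$ customers. Each customer lies in one set $Q$ or in one remaining tree. Thus the output is a $K$-solution.

The parent edges of the customers in a set $Q$ form a tree. Each parent edge of a customer outside $V(\B)$ is doubled in exactly one tour. So the cost is at most the left side of Lemma~\ref{lem:sample} plus
\[
\sum_Q2\min_{v\in Q}\ell(v)\le\frac2\lambda\sum_{v\in V}\ell(v)\le\frac k\lambda\cdot\OPT\le\frac\eps2\cdot\OPT .
\]
The second inequality holds because each tour of an optimal solution serves at most $k$ customers and costs at least $2\ell(v)$ for each of them. All steps take polynomial time.
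\end{proof}

Let $\alpha(k)$ be the infimum of the ratios achievable in polynomial time for unit-demand MCVRP with capacity $k$, when the algorithm may choose any constant capacity $K$. If $P\neq NP$, Theorems~\ref{thm:main} and~\ref{thm:alg} give
\[
\lim_{k\to\infty}\alpha(k)=1+\ln2 .
\]
With one depot, the corresponding infimum is at most $3/2$ for every $k$. Indeed, partitioning a $3/2$-approximate TSP tour into pieces of at most $K$ customers costs at most $(3/2+k/K)\cdot\OPT$~\cite{HR}.

\section{Conclusion}\label{sec:con}
We have shown that CLR and MCVRP are NP-hard to approximate within any constant below $1+\ln2$, and within any constant at all when costs are asymmetric. For unit-demand MCVRP with a large constant capacity, the asymmetric bound is asymptotically tight, and the symmetric bound is tight when vehicles may be enlarged by a constant factor.

We do not determine the optimal ratio for symmetric costs when the capacity must be respected exactly. For splittable MCVRP it lies between $1+\ln2$ and the ratio $10/3$ of~\cite{ZX26}. It would be interesting to know whether exact capacities or opening costs raise the threshold above $1+\ln2$, and in particular whether a ratio below $2$ is possible.

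\end{document}
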